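\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=2.3em}
\numberwithin{equation}{section}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\an}{\mathrm{an}}
\newcommand{\divv}{\mathrm{div}}
\newcommand{\vtriv}{v_{\mathrm{triv}}}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hgf}{\mathcal H^{\mathrm{gf}}}
\newcommand{\env}{\mathrm P}
\DeclareMathOperator{\PSH}{PSH}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Pic}{Pic}
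\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{A short proof of the envelope property\\ for unibranch projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Building on work of Wu, Fang--Han--Xia showed that all real numerical classes on a unibranch projective variety over an algebraically closed trivially valued field have the envelope property. We give a shorter proof, which is the same in every characteristic. A dimension count on projective space replaces multiplier and test ideals, and an average over an inertia group replaces the local theory of plurisubharmonic functions.
\end{abstract}

\section{Introduction}

\subsection{The envelope conjecture}

Consider an integral projective variety $X$ over an algebraically closed field $k$, and its Berkovich analytification $X^{\an}$ for the trivial absolute value. A class $\theta\in N^1(X)_{\R}$ has the \emph{envelope property} if the space $\PSH(X,\theta)$ of plurisubharmonic (psh) functions of Boucksom--Jonsson \cite{BJ22} is stable under upper semicontinuous (usc) regularized suprema of bounded-above families. For an ample class, this amounts to the solvability of the Monge--Amp\`ere equation for all measures of finite energy \cite[Introduction]{BJ22}.

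The property is conjectured in \cite[Conjecture~5.14]{BJ22} whenever $X$ is \emph{unibranch}, meaning that its normalization is a homeomorphism. Wu \cite{Wu26} settled nef classes in characteristic zero, and Fang, Han and Xia \cite{FHX26} then proved the whole conjecture. We give a simpler proof of their theorem.

\begin{maintheorem}
Suppose that $X$ is unibranch, and let $\theta\in N^1(X)_{\R}$ be arbitrary. If $(\varphi_i)$ is a nonempty family in $\PSH(X,\theta)$ with a common upper bound, then the usc regularization $(\sup_i\varphi_i)^*$ belongs to $\PSH(X,\theta)$.
\end{maintheorem}

There is no restriction on $\dim X$ or on the characteristic, and the hypothesis on $X$ is necessary \cite[Theorem~5.12]{BJ22}. Most of the work concerns ample classes. Write $\env_L(f)$ for the supremum of the Fubini--Study functions for $L$ that lie below $f$.

\begin{theorem}\label{thm:ample}
If $X$ is unibranch, $L\in\Pic(X)_{\Q}$ is ample and $f\in C^0(X^{\an})$, then $\env_L(f)$ is continuous.
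\end{theorem}

\subsection{Proof strategy}

On $\PP^N$, we move each point to the Gauss point of a small polydisc around it. This changes the envelope by a uniformly small amount. At the new points the valuation of a form is bounded by a fixed multiple of its degree, and a dimension count shows that the envelope is continuous on such points (Lemma~\ref{lem:count}). A cone construction carries the result to the smooth locus of any projective variety (Proposition~\ref{prop:smooth}).

A normal variety may be assumed to be a Galois cover of $\PP^n$. Suppose that all envelopes are continuous outside a closed subset $Z$, and that one of them, $U$, has largest jump $\delta=\sup(U^*-U)$. Let $w$ be the average of $U^*$ over the inertia group $I$ of a component of $Z$. Then $w=U^*$ on this component. Near it, $w$ exceeds $U^*$ by at most about $(1-1/|I|)\delta$, because one term of the average is $U^*$ itself. On the other hand, $w$ lives on $X/I$, which is generically smooth along the component. After a cutoff, the smooth case and a gluing give $\delta\le(1-1/|I|)\delta$. Hence $\delta=0$, and $Z$ can be shrunk (Theorem~\ref{thm:normal}). The essential use of normality is that averaging commutes with usc regularization (Corollary~\ref{cor:additive}).

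Descent through the normalization holds because piecewise linearity is a local property and nefness can be checked on a finite cover. Finally, dividing by a power of a section leads from ample classes to all classes.

\subsection{Related work}

For smooth varieties, earlier proofs use multiplier ideals in characteristic zero \cite{BFJ16,BJ22,BJ24} and test ideals in positive characteristic \cite{GJKM19,FHX26}. For singular varieties, \cite{Wu26,FHX26} establish an analogue of the theorem of Forn\ae ss--Narasimhan \cite{FN80}. This takes local psh functions, polynomial hulls, Hartogs domains, strictly psh functions and a reduction to countable fields. The remaining steps of \cite{FHX26} use Legendre slices and the theory of subintegral extensions. None of these tools appears below, and no result of \cite{Wu26,FHX26} is assumed. Beyond standard algebraic geometry, we rely on de Jong's alterations and on the foundational facts recalled in Section~\ref{sec:prelim}.

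Several ideas are borrowed. Combining an induction on closed subsets with sums over the sheets of a finite projection and a local maximum principle goes back to \cite{FN80}, and was brought to Berkovich spaces in \cite{Wu26}. The use of an alteration and of the maximum principle on its fibres in Section~\ref{sec:alteration} follows \cite[\S6]{FHX26}, and the corresponding argument with a resolution in \cite{Wu26}. Lemma~\ref{lem:division} adapts the partial division by a generating system of sections in \cite[\S7.1]{FHX26}. Lemma~\ref{lem:local} is a version of known locality statements for model metrics \cite{GM19,CLD,Wu26}. Regularization by Gauss points of small discs was used on the projective line by Favre and Rivera-Letelier \cite{FRL06}. Lemma~\ref{lem:count} is a counterpart for envelopes of the continuity of psh functions on bounded sets of valuations of linear growth \cite[Theorem~C(ii)]{BJ22}. To our knowledge, the proof of the smooth case, the contraction of the jump $\delta$, and the arguments for the normalization and for the final decreasing net are new.

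\subsection{Conventions}

Varieties are integral and, except for test configurations and open subsets, projective over $k$. We use additive notation for line bundles. For real classes or rational line bundles, $\alpha<\beta$ means that $\beta-\alpha$ is ample. A morphism and its analytification have the same name. The parameters $\epsilon,\eta,\rho,c,M$ are always positive rational numbers.

\section{Preliminaries}\label{sec:prelim}

Here $X$ is any projective variety. We recall the definitions, prove a gluing lemma, and describe envelopes on finite covers.

\subsection{Fubini--Study functions and envelopes}

A point $v\in X^{\an}$ is a real valuation, trivial on $k$, on the residue field of a point of $X$ called its \emph{support}. We write $\mathcal K(v)$ for the completion of this field. For a section $s$ of a line bundle, $v(s)\in[0,\infty]$ is computed in a frame at the center of $v$, and $\log|s|(v)\coloneqq-v(s)$. The functions $|s|$ generate the topology of $X^{\an}$, which is compact and Hausdorff. A surjective morphism of varieties induces a closed surjection of analytifications. The set $X^{\divv}$ of divisorial valuations includes the trivial valuation $\vtriv$ of $k(X)$, and its points have generic support.

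For $L\in\Pic(X)_{\Q}$, let $\Hgf(L)$ be the set of \emph{Fubini--Study functions}
\begin{equation}\label{eq:FS}
 \varphi=\max_{1\le j\le r}\Bigl\{\frac1m\log|s_j|+\lambda_j\Bigr\},
 \qquad 0\ne s_j\in H^0(X,mL),\quad\lambda_j\in\Q,
\end{equation}
and let $\cH(L)$ consist of those that are finite everywhere. Note that $\varphi(\vtriv)=\max_j\lambda_j$, and that taking powers of the $s_j$ makes $m$ as divisible as we wish. The set $\Hgf(L)$ is stable under finite maxima. Sums, positive rational multiples and surjective pullbacks of Fubini--Study functions are Fubini--Study for the corresponding bundles. Since $0\in\cH(A)$ for ample $A$, we have $\Hgf(L)\subseteq\Hgf(L')$ when $L<L'$.

By \cite[Definition~4.1]{BJ22}, a function $u\not\equiv-\infty$ lies in $\PSH(X,\theta)$ if it is the pointwise limit of a decreasing net of functions \eqref{eq:FS}, with real weights $\lambda_j$ allowed, for bundles whose classes tend to $\theta$. We call $u$ \emph{psh} if this holds for some $\theta$. A sum of bounded psh functions is clearly psh.

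For $f\in C^0(X^{\an})$, a \emph{competitor} is a function $\varphi\in\Hgf(L)$ with $\varphi\le f$, and $\env_L(f)$ is the pointwise supremum of the competitors. They form an increasing net, and $\env_L(f)$ is lower semicontinuous (lsc). We have $\env_L(f\pm c)=\env_L(f)\pm c$ and $\env_{cL}(cf)=c\,\env_L(f)$. If $L$ is ample, competitors in $\cH(L)$ suffice, and $\inf f\le\env_L(f)\le f$.

By \emph{Dini's lemma} we mean the following consequence of compactness, or its mirror image for increasing nets: if the limit of a decreasing net of usc functions is strictly below an lsc function on a compact set, then so is every sufficiently late member of the net. It applies in particular to the continuous majorants of a usc function, and to the competitors of an envelope.

\subsection{Piecewise linear functions and gluing}

The space $\PL(X)$ of piecewise linear functions is the $\Q$-span of $\cH(L)$, for any ample $L$. By a \emph{test configuration} we mean a $\mathbf G_m$-equivariant projective birational morphism $\cX\to X\times\mathbf A^1$ that is an isomorphism away from the central fibre $\cX_0$. A $\Q$-Cartier divisor $D$ supported on $\cX_0$ defines a function $\phi_D\in\PL(X)$, compatibly with pullback. If $\cX$ is normal, each irreducible component $W$ of $\cX_0$ defines a point $v_W\in X^{\an}$ with
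\begin{equation}\label{eq:component}
 \phi_D(v_W)=\operatorname{ord}_W(D)/\operatorname{ord}_W(\cX_0).
\end{equation}
See \cite[\S\S1--2]{BJ22}. We write $L_{\cX}$ for the pullback of $L$, and we use three further facts.

\begin{proposition}\label{prop:BJ}
Let $L\in\Pic(X)_{\Q}$ be ample.
\begin{enumerate}
\item The space $\PL(X)$ is stable under finite maxima and minima, and is dense in $C^0(X^{\an})$. Any finitely many of its elements have the form $\phi_D$ on a common test configuration.
\item If $\phi_D\in\cH(L)$, then $L_{\cX}+D$ is nef on $\cX_0$. If $L_{\cX}+D$ is nef on $\cX_0$, then $\phi_D$ is a uniform limit of functions in $\cH(L)$.
\item If $u$ is psh, $g$ is usc and $u\le g$ on $X^{\divv}$, then $u\le g$ on $X^{\an}$.
\end{enumerate}
\end{proposition}

For (1) and (2), see \cite[Theorems~2.2 and~2.31, Definition~3.2, Lemma~4.3]{BJ22}; the second half of (2) reflects the fact that a nef class plus an ample class is ample. Part (3) is \cite[Theorem~4.22]{BJ22}. All three hold on every projective variety, unibranch or not.

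\begin{lemma}\label{lem:local}
Let $(V_a)$ be a finite open cover of $X^{\an}$, and let $\varphi$ be a function that agrees on each $V_a$ with some $\varphi_a\in\PL(X)$.
\begin{enumerate}
\item We have $\varphi\in\PL(X)$.
\item If $X$ is normal, $L$ is ample and all $\varphi_a$ lie in $\cH(L)$, then $\varphi$ is a uniform limit of functions in $\cH(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Approximating and truncating Urysohn functions, we find $\chi_a\in\PL(X)$ with values in $[0,1]$, vanishing outside $V_a$, such that $\max_a\chi_a=1$. Then $\varphi=\max_a\{\varphi_a+M(\chi_a-1)\}$ for large $M$.

(2) On one normal test configuration $\cX$, represent $\varphi$, $\varphi_a$, $\chi_a$ and $|\varphi-\varphi_a|$ by divisors $D$, $D_a$, $E_a$ and $F_a$. By \eqref{eq:component}, $E_a$ and $F_a$ are effective, the supports of the $E_a$ cover $\cX_0$, and $\Supp(D-D_a)=\Supp F_a$. The supports of $E_a$ and $F_a$ are disjoint. Otherwise the normalized blowup of their intersection would have a component $W$ of its central fibre lying over that intersection, and both $\chi_a$ and $|\varphi-\varphi_a|$ would be positive at $v_W$. An irreducible curve $C\subseteq\cX_0$ lies in some $\Supp E_a$, so it misses $\Supp(D-D_a)$, and
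\[
 (L_{\cX}+D)\cdot C=(L_{\cX}+D_a)\cdot C\ge0 .
\]
Now apply Proposition~\ref{prop:BJ}(2).
\end{proof}

\begin{corollary}\label{cor:glue}
Let $X$ be normal, $L$ ample, $\Omega\subseteq X^{\an}$ open and $f,g\in C^0(X^{\an})$. If $g\le f$ on $\Omega$ and $g<\env_L(f)$ on $\partial\Omega$, then $\env_L(g)\le\env_L(f)$ on $\Omega$.
\end{corollary}

\begin{proof}
Dini's lemma gives $\psi\in\cH(L)$ with $\psi\le f$ everywhere and $g<\psi$ on $\partial\Omega$. Let $\varphi\in\cH(L)$ satisfy $\varphi\le g$. The function equal to $\max\{\varphi,\psi\}$ on $\Omega$ and to $\psi$ elsewhere is at most $f$, and it agrees with $\psi$ on a neighbourhood of $X^{\an}\setminus\Omega$. By Lemma~\ref{lem:local}(2) it is a uniform limit of functions in $\cH(L)$, so it is at most $\env_L(f)$.
\end{proof}

\subsection{Envelopes under finite morphisms}

Let $q\colon Y\to B$ be a finite surjective morphism of varieties. For a usc function $\varphi$ on $Y^{\an}$, put $q_*\varphi(b)\coloneqq\max_{q(y)=b}\varphi(y)$. This function is usc because $q$ is closed.

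\begin{lemma}\label{lem:finite}
Assume that $B$ is normal, and let $L\in\Pic(B)_{\Q}$.
\begin{enumerate}
\item The map $q_*$ sends $\Hgf(q^*L)$ into $\Hgf(L)$, and $\env_{q^*L}(f\circ q)=\env_L(f)\circ q$ for all $f\in C^0(B^{\an})$.
\item If $Y$ is the normalization of $B$ in a normal extension of $k(B)$ with automorphism group $G$, then the fibres of $Y^{\an}\to B^{\an}$ are the $G$-orbits.
\item The map $Y^{\an}\to B^{\an}$ is open.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\ne s\in H^0(Y,mq^*L)$. Since $B$ is normal, the minimal polynomial $T^d+a_1T^{d-1}+\dots+a_d$ of $s$ over $k(B)$ has coefficients $a_i\in H^0(B,imL)$. Locally on $B$, the variety $Y$ surjects onto the hypersurface in $B\times\mathbf A^1$ defined by this polynomial. So the values of $s$ on a geometric fibre are exactly the roots, and the formula for the largest absolute value of a root gives
\[
 q_*\log|s|=\max_i\frac1i\log|a_i| .
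\]
This proves the first assertion. If $\varphi$ is a competitor for $f\circ q$, then $q_*\varphi$ is a competitor for $f$, and $\varphi\le(q_*\varphi)\circ q$. Conversely, competitors pull back to competitors.

(2) Points over $b\in B^{\an}$ come from points of the fibre with values in an algebraic closure of $\mathcal K(b)$, and $G$ permutes those transitively \cite[Ch.~V, \S2, no.~3]{AC}.

(3) We may replace $Y$ by a finite cover, so we may assume that (2) applies. The quotient map by a group of homeomorphisms is open.
\end{proof}

\section{The smooth case}\label{sec:smooth}

We prove continuity of envelopes first on $\PP^N$, and then on the smooth locus of an arbitrary projective variety.

\subsection{Projective space}

Write $\env\coloneqq\env_{\cO(1)}$ on $\PP^N$, and put
\[
 K_\rho\coloneqq\{v\in\PP^{N,\an}: v(s)\le\rho\deg s\text{ for every nonzero form }s\}.
\]

\begin{lemma}\label{lem:count}
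For every $f\in C^0(\PP^{N,\an})$, the restriction of $\env(f)$ to $K_\rho$ is continuous.
\end{lemma}

\begin{proof}
The envelope is the supremum of the competitors $(\deg s)^{-1}\log|s|+\lambda$ with a single term. Evaluating at $\vtriv$ gives $\lambda\le\sup f$. Since $\log|s|\le0$, we may also require $\lambda\ge\inf f-1$. It suffices to show that finite maxima of these functions approximate $\env(f)$ uniformly on $K_\rho$.

If they do not, there is $\epsilon$ for which we can choose inductively such competitors $g_i=(\deg s_i)^{-1}\log|s_i|+\lambda_i$ and points $v_i\in K_\rho$ with $g_i(v_i)>g_j(v_i)+2\epsilon$ for all $j<i$. After passing to a subsequence, the $\lambda_i$ differ by at most $\epsilon$, and so
\[
 \frac{v_i(s_j)}{\deg s_j}>\frac{v_i(s_i)}{\deg s_i}+\epsilon\qquad(j<i).
\]
Fix integers $d\ge\rho/\epsilon$ and $r>(d+1)^N$. Replacing $s_1,\dots,s_r$ by powers, we may assume that they have a common degree $dm$ with $m$ an integer. Since
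\[
 \binom{(d+1)m+N}{N}\le(d+1)^N\binom{m+N}{N}<r\binom{m+N}{N},
\]
there is a nontrivial relation $\sum_{j\le r}s_jt_j=0$ with forms $t_j$ of degree $m$. Let $i$ be the last index with $t_i\ne0$. For every $j<i$,
\[
 v_i(s_it_i)\le v_i(s_i)+\rho m<v_i(s_j)\le v_i(s_jt_j).
\]
Thus one term of the relation has strictly smaller valuation than all the others, which is impossible.
\end{proof}

\begin{proposition}\label{prop:PN}
For every $f\in C^0(\PP^{N,\an})$, the envelope $\env(f)$ is continuous.
\end{proposition}

\begin{proof}
Represent a point $v$ by homogeneous coordinates $a_0,\dots,a_N\in\mathcal K(v)$ with $\min_iv(a_i)=0$. Give $\mathcal K(v)(T_0,\dots,T_N)$ the Gauss valuation in which each $T_i$ has value $\rho$, and let $v_\rho$ be the point with coordinates $a_i+T_i$. For a form $s$, write $s(z+T)=\sum_\alpha s_\alpha(z)T^\alpha$, so that $s_0=s$ and $s_\alpha$ is a form of degree $\deg s-|\alpha|$. Then
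\begin{equation}\label{eq:Gauss}
 v_\rho(s)=\min_\alpha\{v(s_\alpha)+\rho|\alpha|\}
 =\min_{\alpha,i}\{v(z_i^{|\alpha|}s_\alpha)+\rho|\alpha|\}.
\end{equation}
For a function $g$, put $g_\rho(v)\coloneqq g(v_\rho)$. We draw three conclusions from \eqref{eq:Gauss}.

First, $v\mapsto v_\rho$ is continuous. It takes values in $K_\rho$, because for $s\ne0$ some $s_\alpha$ with $|\alpha|=\deg s$ is a nonzero constant. So $\env(f)_\rho$ is continuous by Lemma~\ref{lem:count}.

Second, if $\varphi\in\cH(\cO(1))$, then $\varphi_\rho\in\cH(\cO(1))$ and $\varphi\le\varphi_\rho$.

Third, $\min\{v_\rho(s),\rho\}=\min\{v(s),\rho\}$. A given $\varphi\in\cH(\cO(1))$ is bounded below, so $\varphi_\rho=\varphi$ for all large $\rho$. These functions span a dense subspace of $C^0(\PP^{N,\an})$, hence $f_\rho\to f$ uniformly as $\rho\to\infty$.

Given $\epsilon$, choose $\rho$ with $f_\rho\le f+\epsilon$. For each competitor $\varphi\in\cH(\cO(1))$, the function $\varphi_\rho-\epsilon$ is again a competitor. Therefore $\env(f)\le\env(f)_\rho\le\env(f)+\epsilon$, and $\env(f)$ is a uniform limit of continuous functions.
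\end{proof}

\subsection{The smooth locus}

\begin{proposition}\label{prop:smooth}
Let $X$ be a projective variety, $L$ ample and $f\in C^0(X^{\an})$. Then $\env_L(f)$ is continuous on the analytification of the smooth locus of $X$.
\end{proposition}

\begin{proof}
We may assume that $f\ge0$, that $X\subseteq\PP^N$ and that $L=\cO_X(1)$. Put $n\coloneqq\dim X$ and fix a smooth closed point $\xi\in X$. It suffices to prove continuity over a Zariski neighbourhood of $\xi$.

\emph{Step 1: a finite cover of $\PP^N$.} Choose coordinates such that $\{z_0=\dots=z_n=0\}$ meets neither $X$ nor its projective tangent space at $\xi$. Then $[z_0:\dots:z_n]\colon X\to\PP^n$ is finite, and unramified at $\xi$. Introduce further coordinates $t_{n+1},\dots,t_N$, and let $\Gamma\subseteq\PP^{2N-n}$ be the cone defined by the equations of $X$ in the variables $z_i$. The morphism
\[
 q\coloneqq[z_0:\dots:z_n:t_{n+1}:\dots:t_N]\colon\Gamma\longrightarrow\PP^N
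\]
is finite and surjective. The projection $r\coloneqq[z_0:\dots:z_N]$ to $X$ is defined away from the vertex $\{z=0\}$, and $(q,r)$ identifies $q^{-1}(X)$ with $X\times_{\PP^n}X$.

The diagonal $\Delta\colon X\to q^{-1}(X)$ is an open immersion near the unramified point $\xi$. Hence some form $h$ of positive degree vanishes on $q^{-1}(X)\setminus\Delta(X)$ but not at $\Delta(\xi)$. Put $\ell\coloneqq(\deg h)^{-1}\log|h|\le0$ on $\Gamma^{\an}$.

\emph{Step 2: an extension operator.} Fix $\epsilon<1$. For $\varphi\in C^0(X^{\an})$, define usc functions on $\Gamma^{\an}$ and on $\PP^{N,\an}$ by
\[
 \varphi^\Gamma\coloneqq\varphi\circ r+\max_{0\le i\le N}\log|z_i|,
 \qquad
 E\varphi\coloneqq q_*\bigl((1-\epsilon)\varphi^\Gamma+\epsilon\ell\bigr),
\]
where $\varphi^\Gamma=-\infty$ on the vertex. The operator $E$ preserves inequalities. Over $X^{\an}$, the function $\ell$ is $-\infty$ off the diagonal, so
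\begin{equation}\label{eq:extension}
 E\varphi=(1-\epsilon)\varphi+\epsilon\,\ell\circ\Delta\qquad\text{on }X^{\an}.
\end{equation}
If $\varphi\in\cH(L)$, we may take the $s_j$ in \eqref{eq:FS} to be forms in $z_0,\dots,z_N$. The same expression, read on $\Gamma$, is $\varphi^\Gamma$. Thus $E\varphi\in\Hgf(\cO_{\PP^N}(1))$ by Lemma~\ref{lem:finite}(1).

\emph{Step 3: comparison of envelopes.} By \eqref{eq:extension}, $Ef\le f$ on $X^{\an}$. Dini's lemma gives $g\in C^0(\PP^{N,\an})$ with $g\ge Ef$ everywhere and $g\le f+\epsilon$ on $X^{\an}$. If $\varphi\in\cH(L)$ is a competitor for $f$, then $E\varphi$ is one for $g$. In the other direction, a finite competitor for $g$ restricts to one for $f+\epsilon$. Hence
\[
 (1-\epsilon)\env_L(f)+\epsilon\,\ell\circ\Delta\le\env(g)\le\env_L(f)+\epsilon\qquad\text{on }X^{\an}.
\]
The middle term is continuous by Proposition~\ref{prop:PN}. Letting $\epsilon\to0$, we see that $\env_L(f)$ is a locally uniform limit of continuous functions on $\{\ell\circ\Delta>-\infty\}$. This set is the analytification of a Zariski neighbourhood of $\xi$.
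\end{proof}

\section{Regularized envelopes and alterations}\label{sec:alteration}

Throughout this section $X$ is normal, $L$ is ample and $f\in C^0(X^{\an})$. Put $U\coloneqq\env_L(f)$ and $u\coloneqq U^*$. We show that $u$ becomes psh on a smooth alteration, and deduce that regularization is additive on translates of $U$.

\begin{proposition}\label{prop:alteration}
Let $p\colon Y\to X$ be a generically finite surjective morphism from a smooth projective variety. Then $u\circ p$ is psh.
\end{proposition}

\begin{proof}
Put $\tilde u\coloneqq(U\circ p)^*$. Fix an ample line bundle $H$ on $Y$ and put $L_\epsilon\coloneqq p^*L+\epsilon H$.

\emph{Step 1: $\tilde u$ is psh.} Let $g\ge\tilde u$ be continuous. Pulling back competitors gives $U\circ p\le\env_{L_\epsilon}(g)$. The right side is continuous by Proposition~\ref{prop:smooth}, so
\begin{equation}\label{eq:upstairs}
 \tilde u\le\env_{L_\epsilon}(g)\qquad\text{for every }\epsilon .
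\end{equation}
If $g>\tilde u$ everywhere, then $g-c\ge\tilde u$ for some $c$, so $\tilde u<\env_{L_1}(g)$. Dini's lemma then gives $\psi\in\cH(L_1)$ with $\tilde u<\psi\le g$. Consequently the functions $\psi\in\cH(L_1)$ with $\psi>\tilde u$ form a decreasing net with limit $\tilde u$.

\emph{Step 2: constancy on connected fibres.} Let $Y\xrightarrow{\beta}T\xrightarrow{q}X$ be the Stein factorization. Suppose that $y,y'\in Y^{\an}$ have the same image $t\in T^{\an}$. We claim that $\tilde u(y)=\tilde u(y')$. For a sufficiently large complete algebraically closed extension $F$ of $\mathcal K(t)$, both points lift to $F$-points of $Y\times_T\Spec F$. This projective scheme is connected, so the lifts are joined by a chain of irreducible curves. Let $C$ be the normalization of one of these curves, and pull back to $C$ all functions, line bundles and norms from $Y$. It is enough to prove $\tilde u(b)\le\tilde u(a)$ for distinct $a,b\in C(F)$.

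Fix $\eta$ and a continuous function $g\ge\tilde u$ on $Y^{\an}$. Choose a nonconstant regular function $\zeta$ on the affine curve $C\setminus\{a\}$. For large $R$, we have $|\zeta(b)|\le R$, and $g\le g(a)+\eta$ on the compact set $K\coloneqq\{|\zeta|=R\}\subseteq C^{\an}$. The maximum modulus principle on $\{|\zeta|\le R\}$ states that
\[
 |s(b)|\le\max_K|s|\qquad\text{for all }s\in\cO(C\setminus\{a\}).
\]
(The root formula in the proof of Lemma~\ref{lem:finite} reduces this to polynomials in $\zeta$, where it is a property of the Gauss norm.) Choose a section $\tau$ of $-H$ on $C\setminus\{a\}$ with $\tau(b)\ne0$. For $m$ sufficiently divisible, a frame of $mL$ at the center of $q(t)$ trivializes $mp^*L$ on $C$ and has norm $1$. Thus, for $s\in H^0(Y,mL_\epsilon)$, the principle applies to $s\tau^{m\epsilon}$ and gives
\[
 \frac1m\log|s|(b)\le\max_K\frac1m\log|s|+\epsilon\kappa,
 \qquad\kappa\coloneqq\max_K\log|\tau|-\log|\tau|(b).
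\]
It follows that $\env_{L_\epsilon}(g)(b)\le g(a)+\eta+\epsilon\kappa$. Use \eqref{eq:upstairs} and let $\epsilon\to0$, then $\eta\to0$, to get $\tilde u(b)\le g(a)$. Taking the infimum over $g$ proves the claim.

\emph{Step 3: $\tilde u=u\circ p$.} By Step~2, $\tilde u=u'\circ\beta$ for a function $u'\ge U\circ q$ on $T^{\an}$, which is usc because $\beta$ is closed and surjective. Since $q$ is open by Lemma~\ref{lem:finite}(3), we have $u'\ge(U\circ q)^*=u\circ q$. Thus $\tilde u\ge u\circ p$. The reverse inequality holds because $u\circ p$ is usc.
\end{proof}

\begin{corollary}\label{cor:additive}
For every finite set $I$ of automorphisms of $X$,
\[
 \Bigl(\sum_{\sigma\in I}U\circ\sigma\Bigr)^*=\sum_{\sigma\in I}u\circ\sigma .
\]
\end{corollary}

\begin{proof}
Only $\ge$ needs proof. By \cite[Theorem~4.1]{dJ96}, there is a morphism $p\colon Y\to X$ as in Proposition~\ref{prop:alteration}, and it suffices to compare the pullbacks to $Y$. The left side pulls back to a usc function. The right side pulls back to a psh function, by the proposition applied to each $\sigma\circ p$. The inequality holds on $Y^{\divv}$, since $u=U$ at points with generic support by Proposition~\ref{prop:smooth}. Proposition~\ref{prop:BJ}(3) extends it to $Y^{\an}$.
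\end{proof}

\section{Ample classes on normal varieties}\label{sec:normal}

We now remove the singular locus by averaging over inertia groups. We use the following classical fact \cite[Exp.~V, Proposition~2.2]{SGA1}. Let a finite group $G$ act on $X$, and let $I\subseteq G$ be the subgroup acting as the identity on an irreducible closed subvariety $Z_0$. Then $X/I\to X/G$ is \'etale at the image of the generic point of $Z_0$.

\begin{theorem}\label{thm:normal}
If $X$ is normal and $L$ is ample, then $\env_L(f)$ is continuous for every $f\in C^0(X^{\an})$.
\end{theorem}

\begin{proof}
\emph{Step 1: setting up the induction.} After scaling $L$, a general linear projection gives a finite separable morphism $\pi\colon X\to\PP^n$ with $n=\dim X$ and $L=\pi^*\cO(1)$. By Lemma~\ref{lem:finite}(1), we may replace $X$ by its normalization in a Galois closure of $k(X)/k(\PP^n)$. So we assume that $\PP^n=X/G$ for a finite group $G$ of automorphisms.

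Let $Z\subseteq X$ be a minimal Zariski closed subset such that every $\env_L(f)$ is continuous on $X^{\an}\setminus Z^{\an}$. Suppose that $Z\ne\varnothing$. Let $Z_0$ be an irreducible component of $Z$, with generic point $\xi$, and let $I\subseteq G$ be the subgroup acting as the identity on $Z_0$. Put $e\coloneqq|I|$. The normal variety $X/I$ is smooth at the image of $\xi$, and $\xi$ is the only point over this image. Hence some positive multiple of the pullback of $\cO(1)$ to $X/I$ has a section that does not vanish there, but vanishes on the singular locus and on the images of the other components of $Z$. Let $h\in H^0(X,dL)$ be its pullback, and let $S\subseteq X^{\an}$ be the zero set of $|h|$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ is $I$-invariant, and $Z^{\an}\subseteq Z_0^{\an}\cup S$;
\item if $g\in C^0(X^{\an})$ is $I$-invariant, then $\env_L(g)$ is continuous outside $S$.
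\end{enumerate}
For (b), note that $g$ and its envelope descend to $X/I$ by Lemma~\ref{lem:finite}, where Proposition~\ref{prop:smooth} applies. We shall prove that \emph{every} $\env_L(f)$ is continuous outside $S$. Then $Z$ can be replaced by $Z\cap\{h=0\}$, contradicting minimality.

\emph{Step 2: obstacles vanishing on $S$.} Assume that $f\ge0$ and $f|_S=0$. Put
\[
 U\coloneqq\env_L(f),\qquad u\coloneqq U^*,\qquad
 \delta\coloneqq\sup(u-U),\qquad
 w\coloneqq\frac1e\sum_{\sigma\in I}u\circ\sigma .
\]
Since $0\le U\le u\le f$, we have $u=U=0$ on $S$. So $u=U$ outside $Z_0^{\an}\setminus S$. We claim that $\delta=0$. If not, choose a rational number $\delta'$ with $(1-1/e)\delta<\delta'<\delta$. We have
\[
 w-u\le\Theta\coloneqq\frac1e\sum_{\sigma\in I\setminus\{1\}}(u\circ\sigma-U).
\]
The function $\Theta$ is usc. It vanishes on $S$, and it equals $(1-1/e)(u-U)$ on $Z_0^{\an}$. By (a), $\Theta<\delta'$ on the closure of some open neighbourhood $\Omega$ of $Z^{\an}$. Thus
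\[
 w-\delta'<u\le f\quad\text{on }\overline\Omega,
 \qquad
 w-\delta'<u=U\quad\text{on }\partial\Omega .
\]
Dini's lemma gives a continuous function $g\ge w-\delta'$ with $g<f$ on $\overline\Omega$ and $g<U$ on $\partial\Omega$. Since $w$ is $I$-invariant, we may replace $g$ by $\min_{\sigma\in I}g\circ\sigma$ and assume that $g$ is $I$-invariant. Put $Q\coloneqq\env_L(g)$. By Corollary~\ref{cor:glue}, $Q\le U$ on $\Omega$.

The bundle $L$ is $G$-invariant. So if $\varphi$ is a competitor for $f$, then $\frac1e\sum_{\sigma\in I}\varphi\circ\sigma-\delta'$ is a competitor for $g$. Passing to the limit along the net of competitors gives $\frac1e\sum_{\sigma\in I}U\circ\sigma-\delta'\le Q$. By Corollary~\ref{cor:additive}, $w-\delta'\le Q^*$. Using (b), we obtain
\[
 u-\delta'=w-\delta'\le Q^*=Q\le U\qquad\text{on }Z_0^{\an}\setminus S .
\]
Hence $\delta\le\delta'$, a contradiction. So $U=u$ is both lsc and usc.

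\emph{Step 3: arbitrary obstacles.} Let $f$ be continuous; we may assume $f\ge0$. Put $\ell\coloneqq d^{-1}\log|h|$ and $f_\epsilon\coloneqq\max\{f+\epsilon\ell,0\}$ for $\epsilon<1$. By Step~2, $\env_L(f_\epsilon)$ is continuous. If $\varphi$ is a competitor for $f$, then $(1-\epsilon)\varphi+\epsilon\ell$ is one for $f_\epsilon$. Hence
\[
 (1-\epsilon)\env_L(f)+\epsilon\ell\le\env_L(f_\epsilon)\le\env_L(f),
\]
and $\env_L(f_\epsilon)\to\env_L(f)$ locally uniformly outside $S$ as $\epsilon\to0$.
\end{proof}

\section{From normal to unibranch varieties}\label{sec:unibranch}

Suppose now that $X$ is unibranch, with normalization $\nu\colon Y\to X$. As $\nu$ is injective on $k$-points, the complement of the diagonal in $Y\times_XY$ has no $k$-point and is therefore empty. So the residue field extensions of the bijection $\nu$ are purely inseparable. Valuations extend uniquely along them, and we may identify the compact spaces $Y^{\an}$ and $X^{\an}$.

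\begin{proposition}\label{prop:normalization}
Let $L\in\Pic(X)_{\Q}$ be ample. Every $\varphi\in\cH(\nu^*L)$ is a uniform limit of functions in $\cH(L)$.
\end{proposition}

\begin{proof}
Write $\varphi$ as in \eqref{eq:FS}, with $A\coloneqq mL$ very ample. Fix $v\in Y^{\an}$ with support $y$, and put $x\coloneqq\nu(y)$. Since $\varphi(v)$ is finite, the terms whose section vanishes at $y$ do not contribute to the maximum near $v$. Let $s$ be one of the other sections. By pure inseparability, the value at $y$ of some power $s^r$ lies in the fibre of $rA$ at $x$. So there are sections $a\in H^0(X,(r+l)A)$ and $b\in H^0(X,lA)$, with $l\ge1$ and neither vanishing at $x$, such that $s^rb-a$ vanishes at $y$. Near $v$ we then have $|s^rb-a|<|a|$, and so, for large $M$,
\[
 r\log|s|=\log|a|-\log|b|=\max\{\log|a|,-M\}-\max\{\log|b|,-M\}
\]
on a neighbourhood of $v$. Thus $\varphi$ agrees locally with elements of $\PL(X)$. By Lemma~\ref{lem:local}(1), $\varphi=\phi_D$ on a test configuration $\cX$ of $X$.

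The normalization of $\cX$ is a test configuration of $Y$. By Proposition~\ref{prop:BJ}(2), the pullback of $L_{\cX}+D$ is nef on its central fibre. That fibre is finite and surjective over $\cX_0$, so $L_{\cX}+D$ is nef on $\cX_0$. The other half of Proposition~\ref{prop:BJ}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Proposition~\ref{prop:normalization} gives $\env_L(f)=\env_{\nu^*L}(f)$, which is continuous by Theorem~\ref{thm:normal}.
\end{proof}

\section{Division and arbitrary classes}\label{sec:classes}

The variety $X$ remains unibranch. For an arbitrary rational line bundle $L$, we bound $\env_L(f)$ by a single Fubini--Study function in a slightly larger class. These bounds form the decreasing net required by the Main Theorem.

\subsection{Fubini--Study majorants}

In this subsection $L<L'$ are rational line bundles with $\Hgf(L)\ne\varnothing$, the function $f\le0$ is continuous, and $\epsilon\le1$.

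\begin{lemma}\label{lem:division}
For every $M$ there is $\psi\in\Hgf(L')$ with $\psi\le f+\epsilon$ and $\env_L(f)\le\max\{\psi,-M\}$.
\end{lemma}

\begin{proof}
We may assume $-M<\inf f$. Choose a very ample line bundle $A$ with $L+A$ ample, and $\eta<1/2$ with $L+2\eta A<L'$. Put $R\coloneqq(M+1)/\eta$.

Fix $0\ne a\in H^0(X,A)$. Theorem~\ref{thm:ample} and Dini's lemma, applied to $L+A$ and the continuous obstacle $f+\max\{\log|a|,-R\}$, give a function $\chi=\max_j\{m^{-1}\log|s_j|+\lambda_j\}$ in $\cH(L+A)$ such that
\begin{equation}\label{eq:chi}
 \env_L(f)+\log|a|\le\chi\le f+\max\{\log|a|,-R\}+\epsilon .
\end{equation}
In particular $\lambda_j\le1$. The subsheaf $\nu_*\cO_Y\cap\cO_X[1/a]$ of $\nu_*\cO_Y$ is coherent, so some power of $a$ multiplies it into $\cO_X$. Taking $m$ large and divisible, we may assume that $m\eta$ is an integer and that $a^{m\eta}$ is such a power.

Keep only the indices $j$ with $\lambda_j>-M$. For these, \eqref{eq:chi} gives $v(s_j)\ge m(R-M-1)=m(1-\eta)v(a)$ whenever $v(a)=R$. By rescaling $v$, we get $v(s_j)\ge m(1-\eta)v(a)$ whenever $v(a)<\infty$. Thus $s_j/a^{m(1-\eta)}$ has no pole along any prime divisor of the normalization $Y$, and is regular on $Y$. It follows that
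\[
 t_j\coloneqq s_j/a^{m(1-2\eta)}\in H^0\bigl(X,m(L+2\eta A)\bigr),
 \qquad \log|t_j|\le m\eta\log|a| .
\]
Put $g_j\coloneqq m^{-1}\log|t_j|+\lambda_j\in\Hgf(L')$. Where $\log|a|\ge-R$, we have $g_j\le\chi-\log|a|\le f+\epsilon$. Elsewhere, $g_j\le1-\eta R=-M<f$. Finally, where $\log|a|=0$, we have $\env_L(f)\le\chi\le\max\{\max_jg_j,-M\}$.

Let $a$ run through a basis of $H^0(X,A)$. The sets $\{\log|a|=0\}$ cover $X^{\an}$, so we can take for $\psi$ the maximum of all the resulting $g_j$. There is at least one of them, because $\env_L(f)(\vtriv)\ge\inf f>-M$.
\end{proof}

Put $V_L\coloneqq\env_L(0)$. This is the supremum of the functions $m^{-1}\log|s|$ with $s\in H^0(X,mL)$, so $V_L(tv)=tV_L(v)$ for $t>0$.

\begin{proposition}\label{prop:majorant}
There are $\psi\in\Hgf(L')$ and $M$ such that
\[
 \env_L(f)\le\psi\le f+\epsilon,\qquad \min\{V_L,-M\}\le\psi .
\]
\end{proposition}

\begin{proof}
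Choose $L<L_1<L'$, and $\eta<1$ with $(1-\eta)^2L_1<L'$. Lemma~\ref{lem:division} for the zero obstacle gives $\psi_0\in\Hgf(L_1)$ with $\psi_0\le\eta$ and $V_L\le\max\{\psi_0,-1\}$. Replacing its weights by $0$ yields $h\in\Hgf(L_1)$ with $h(tv)=th(v)$ and $V_L\le\max\{h+\eta,-1\}$. We claim that $V_L\le(1-\eta)h$. This holds on $\{h=-1\}$, hence on $\{-\infty<h<0\}$ by rescaling, and it is trivial on $\{h=0\}$. If $h(v)=-\infty$, then $tV_L(v)\le-1$ for all $t>0$, so $V_L(v)=-\infty$.

Choose $M$ with $-\eta M\le\inf f$, and put $\psi_1\coloneqq(1-\eta)^2h-\eta M\in\Hgf(L')$. Then
\[
 \min\{V_L,-M\}\le(1-\eta)V_L-\eta M\le\psi_1\le f .
\]
Let $\psi_2\in\Hgf(L')$ be given by Lemma~\ref{lem:division} for $f$, $\epsilon$ and $M$. Wherever $\env_L(f)>\psi_2$, we have $\env_L(f)\le\min\{V_L,-M\}\le\psi_1$. So $\psi\coloneqq\max\{\psi_1,\psi_2\}$ works.
\end{proof}

\subsection{The decreasing net}

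\begin{proof}[Proof of the Main Theorem]
After subtracting a constant, we may assume $u\coloneqq(\sup_i\varphi_i)^*\le-1$. Let $\mathcal D$ be the set of pairs $(L',\psi)$ with $L'>\theta$, $\psi\in\Hgf(L')$ and $\psi\le0$, such that
\begin{equation}\label{eq:net}
 u+c\le\psi\quad\text{and}\quad\min\{V_L,-M\}\le\psi
 \qquad\text{for some }c,\ M\text{ and }L>\theta .
\end{equation}

\emph{Step 1: existence.} We claim that for every rational line bundle $L'>\theta$ and every continuous $f$ with $u<f\le0$, there is a pair $(L',\psi)\in\mathcal D$ with $\psi\le f$. By compactness, $u<f-2c$ for some $c\le1$. Choose a rational line bundle $L$ with $\theta<L<L'$. Each $\varphi_i$ is the limit of a decreasing net of Fubini--Study functions with real weights, whose classes are eventually $<L$. By Dini's lemma, the late members of this net are $<f-2c$. Rounding their weights up slightly shows that $\Hgf(L)\ne\varnothing$ and that $\varphi_i+c\le\env_L(f-c)$. Apply Proposition~\ref{prop:majorant} to $f-c$ with $\epsilon=c$. The resulting function $\psi\le f$ is usc and dominates every $\varphi_i+c$, so it satisfies \eqref{eq:net}.

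\emph{Step 2: directedness.} Fix a norm on $N^1(X)_{\R}$. Declare a pair in $\mathcal D$ to be later than another if its function is no larger and its class is no farther from $\theta$. Consider two pairs, with functions $\psi_1$ and $\psi_2$. Since $V_L$ increases with $L$, they satisfy \eqref{eq:net} with common $c$, $M$ and $L$. The continuous function
\[
 f\coloneqq\max\{\min\{\psi_1,\psi_2\},-M\}
\]
satisfies $u<f\le0$. Choose $L'$ with $\theta<L'<L$, as close to $\theta$ as we wish. Step~1 gives $(L',\psi)\in\mathcal D$ with $\psi\le f$. Also $\psi\le V_L$, because $\psi\le0$ and $L'<L$. Therefore
\[
 \psi\le\min\{f,V_L\}\le\max\bigl\{\psi_j,\min\{V_L,-M\}\bigr\}=\psi_j\qquad(j=1,2).
\]

Thus $\mathcal D$ is directed, its functions form a decreasing net, and its classes tend to $\theta$. The usc function $u$ is the infimum of the continuous $f$ with $u<f\le0$, so Step~1 shows that the limit of the net is $u$. Since $u\not\equiv-\infty$, we conclude that $u\in\PSH(X,\theta)$.
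\end{proof}

\end{document}
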